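\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
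\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Gami}{\Gamma^\infty}
\newcommand{\elli}{\ell^\infty}
\newcommand{\triqui}{\vartriangleleft}
\newcommand{\sotimes}{\overset{\sim}{\otimes}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Karoubi's conjecture for small stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie and Corti\~nas attached a ring $I_{S(\fA)}$ of sparse matrices to a Banach algebra $\fA$ and a symmetric sequence ideal $S$. They showed that $K_n^{\tp}(\fA)$ is a direct summand of $KH_n(I_{S(\fA)})$ for $n\ge0$, when $S=\ell^p,\ell^{p\pm}$, or when $S=c_0$ and $\fA$ is a $C^*$-algebra. We prove that the complementary summand is zero, and that $KH_n(I_{S(\fA)})=K_n(\fA)$ for $n\le0$, whenever the negative $K$-theory of $\fA$ commutes with $S$-direct sums. This holds for $\fA=\C$ and, if $S=c_0$, for all commutative, stable or properly infinite $C^*$-algebras. In particular, the algebraic $K$-theory spectrum of the discrete ring $I_{c_0}$ is connective topological $K$-theory $ku$.
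\end{abstract}

\maketitle

\section{Introduction}

Write $\cB$ for the algebra of bounded operators on $\ell^2(\N)$ and $\cK$ for its ideal of compact operators. Call an $\N\times\N$ matrix \emph{sparse} if there is a common bound for the number of nonzero entries in its rows and columns. Given a Banach algebra $\fA$ and a symmetric ideal $S\triqui\elli$, consider the ring
\[
I_{S(\fA)}=\{(a_{ij})\text{ sparse}:\ a_{ij}\in\fA,\ \ (\|a_{ij}\|)\in S(\N\times\N)\}.
\]
We write $I_S$ when $\fA=\C$. These \emph{small stabilizations} are due to Abadie and Corti\~nas \cite{ac}. They showed that the $I_S$ are the two-sided ideals of $\Gami=I_{\elli}$, and that they correspond bijectively to the two-sided ideals of $\cB$, with $I_{c_0}$ corresponding to $\cK$.

Karoubi's conjecture, which is a theorem of Suslin and Wodzicki \cite{sw}, asserts that $K_*(\fA\sotimes\cK)=K_*^{\tp}(\fA)$ for every $C^*$-algebra $\fA$. It is natural to ask how much of this survives when $\fA\sotimes\cK$ is replaced by the much smaller ring $I_{S(\fA)}$. Put $\ell^{p+}=\bigcap_{q>p}\ell^q$ and $\ell^{p-}=\bigcup_{q<p}\ell^q$. The question is studied in \cite{ac} in two situations:
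\begin{equation}\label{cases}
\begin{aligned}
&\text{(a) $S=c_0$ and $\fA$ is a $C^*$-algebra;}\\
&\text{(b) $S\in\{\ell^p,\ell^{p+},\ell^{p-},\ell^{\infty-}: 0<p<\infty\}$ and $\fA$ is a Banach algebra.}
\end{aligned}
\end{equation}
In both, Weibel's homotopy $K$-theory of $I_{S(\fA)}$ is shown to be homotopy invariant, and a split monomorphism
\begin{equation}\label{sigma}
\sigma:K_n^{\tp}(\fA)\to KH_n(I_{S(\fA)})\qquad(n\ge0)
\end{equation}
is constructed. Corti\~nas \cite{cor} then proved that $K_*(I_{S(\fA)})=KH_*(I_{S(\fA)})$ in case (a), and also for $S=\ell^{\infty-}$ and unital $\fA$. These results leave both the cokernel of $\sigma$ and the negative $K$-groups undetermined, even for $\fA=\C$. In the scalar case we obtain a complete answer (see Corollary \ref{coro:scalar}).

\begin{thm}\label{intro:scalar}
\leavevmode
\begin{enumerate}
\item[i)] Let $S$ be any of the ideals in \eqref{cases}. Then $KH(I_S)$ is equivalent to the connective $K$-theory spectrum $ku$. Thus
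\[
KH_n(I_S)=\begin{cases}\Z& n\ge0\text{ even,}\\ 0&\text{otherwise.}\end{cases}
\]
For $S=c_0$ and $S=\ell^{\infty-}$ the same is true of Quillen's $K$-theory $K(I_S)$.
\item[ii)] For every symmetric ideal $0\ne S\ne\elli$ we have $K_0(I_S)=\Z$ and $K_n(I_S)=0$ for $n<0$.
\end{enumerate}
\end{thm}

So the inclusion $I_{c_0}\subset\cK$ induces an isomorphism on $K_n$ for $n\ge-1$, and Bott periodicity breaks down in degree $-2$. For general coefficients, we show that only negative $K$-theory can prevent $\sigma$ from being an isomorphism. Let $S(\fA)$ be the ring of sequences in $\fA$ whose norms belong to $S$, and consider the condition
\begin{equation}\tag{N}\label{N}
\bigoplus_{\N}K_n(\fA)\to K_n(S(\fA))\ \text{ is surjective for all }n<0.
\end{equation}
The following is Theorem \ref{thm:main}.

\begin{thm}\label{intro:main}
Let $S$ and $\fA$ be as in \eqref{cases}, and assume \eqref{N}. Then $\sigma$ is an isomorphism, and
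\[
KH_n(I_{S(\fA)})=\begin{cases}K_n^{\tp}(\fA)& n\ge0,\\ K_n(\fA)& n\le0.\end{cases}
\]
In case (a) these are also the groups $K_n(I_{S(\fA)})$.
\end{thm}

For $S=c_0$, condition \eqref{N} holds for commutative, stable and properly infinite $C^*$-algebras, and it is preserved by extensions (Examples \ref{exas:N}). For instance, if $X$ is a compact Hausdorff space then
\[
K_n(I_{c_0(C(X))})=ku^{-n}(X)\qquad(n\in\Z).
\]
We do not settle the case of algebras that fail \eqref{N}; see Remark \ref{rem:ros}. Theorem \ref{intro:scalar} also supplies the unknown terms in the exact sequence of \cite{ac} which relates $K_*(\Gami:I_S)$ to cyclic homology (Corollary \ref{coro:seq}).

The difficulty is that $I_{S(\fA)}$ is not closed under functional calculus: if $a$ is small and sparse, $(1+a)^{-1}$ need not be sparse. The problem disappears for matrices that are triangular with respect to a preorder in which each element is comparable with boundedly many others. We call such a preorder a \emph{block order}. The next theorem (Theorem \ref{thm:red}) reduces $K$-theory to that situation. In its statement, $\cA\#\Gamma$ is the ring of sparse matrices with coefficients in a system $\cA$ of sequence rings, and $\cA[Q]$ is the ring of triangular matrices over $Q$; see Section \ref{sec:prelis}.

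\begin{thm}\label{intro:red}
Let $\cA$ be a unital coefficient system. Every element of $K_*(\cA\#\Gamma)$ comes from a finite homotopy colimit of spectra $K(\cA[Q])$ with $Q$ a block order.
\end{thm}

Sparse matrices are the matrices of bounded propagation on all graphs of bounded degree at once. The Mayer--Vietoris methods of Ramras, Tessera and Yu \cite{rty} and of Guentner, Willett and Yu \cite{gwy} require the graph to admit decompositions which expanders do not have. We therefore first transfer each $K$-theory class to a space of paths in the graph, and decompose that space instead. Transferring to a space with a flow is an idea of Farrell and Jones \cite{fj}, developed by Bartels, L\"uck and Reich \cite{blr}, and cutting a flow into pieces with bounded orbits is modelled on dynamic asymptotic dimension \cite{gwy}.

Our cuts are chosen at random. We use the exponential shifts of Linial and Saks \cite{ls} and of Miller, Peng and Xu \cite{mpx}, together with Maurey's sampling method \cite{pis}. The final count plays entropy against dimension, as in the work of Lindenstrauss and Weiss \cite{lw}. To our recollection, a comparison between an exponential count of paths and a superexponential gain also underlies the proof of the Bass trace conjecture in \cite{bass}; no result of that paper is used here. Connective topological $K$-theory has been recovered from algebraic $K$-theory in a different way, by solidification, in \cite{ao3}.

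Here is the plan of the article. Section \ref{sec:prelis} introduces coefficient systems and block orders. Section \ref{sec:mv} contains a Mayer--Vietoris theorem for controlled complexes. The transfer is constructed in Section \ref{sec:paths}, and the functions that cut the space of paths in Section \ref{sec:slow}. These are combined in Section \ref{sec:red} to prove Theorem \ref{intro:red}. Theorems \ref{intro:scalar} and \ref{intro:main} are proved in Section \ref{sec:K}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Conventions on $K$-theory}
We write $K$ for the nonconnective $K$-theory spectrum of a ring, an additive category or a small dg category, and $K^{\cn}$ for its connective cover. The spectrum $K(\cC)$ depends only on the category $\Perf\cC$ of perfect modules. It commutes with filtering colimits and takes Verdier quotient sequences to fibration sequences \cite{sch,bgt}. An additive category has the same $K$-theory as its dg category $\Ch^b$ of bounded complexes.

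In degrees $\le0$, $K$-theory of possibly nonunital rings satisfies excision, is matrix stable and vanishes on nilpotent rings. A ring $J$ is \emph{radical} if $1+J$ is a group; in this case $K_0(J)=0$. Matrix rings over radical rings are radical, and so are nilpotent extensions of radical rings.

\subsection{Coefficient systems}
A map of sets is \emph{bounded} if its fibers have bounded finite cardinality. A relation $Z\subset Y'\times Y$ is \emph{sparse} if both of its projections are bounded. A \emph{coefficient system} is a contravariant functor $\cA$, from countable sets and bounded maps to rings, which takes finite disjoint unions to products. It is \emph{unital} if it takes values in unital rings and unital homomorphisms.

If $Z\subset Z'$, we regard $\cA(Z)$ as a direct factor of $\cA(Z')$. A bounded map $f:Z'\to Z$ gives a summation map $f_!:\cA(Z')\to\cA(Z)$, defined by splitting $Z'$ into finitely many sets on which $f$ is injective. A \emph{matrix} from $Y$ to $Y'$ is an element of $\bigcup_Z\cA(Z)$, where $Z\subset Y'\times Y$ runs through the sparse relations. Two matrices are multiplied by pulling them back to the set of composable triples $(y'',y',y)$, multiplying there, and summing over $y'$.

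We write $\cA\#\Gamma$ for the ring of matrices from $\N$ to $\N$; compare \cite[\S6]{ac}. If $\cA$ is unital, then countable sets and matrices form an additive category $\Mat_\cA$. Each of its objects is a retract of $\N$, so $K(\Mat_\cA)=K(\cA\#\Gamma)$.

Let $S\ne0$ be a symmetric ideal and $\fA$ a bornological algebra. The sequence rings $S(Y,\fA)$ of \cite[\S2]{ac}, with $S(Y,\fA)=\fA^Y$ for finite $Y$, form a coefficient system. Its matrix ring is $I_{S(\fA)}$ \cite[\S3]{ac}. For the ideal $c_f$ of finitely supported sequences this ring is $M_\infty\fA$.

Another example is the system $\cP$ of bounded integer-valued functions. It acts centrally on every coefficient system. Hence a sparse matrix of bounded integers defines a morphism in every $\Mat_\cA$, and every system $\cI$ has a unitalization $\cI^+=\cI\oplus\cP$.

\subsection{Block orders}
A \emph{block order} is a countable set $Q$ with a preorder $\preceq$ which is a sparse relation. The matrices supported on $\{(q',q):q\preceq q'\}$ form a ring $\cA[Q]$.

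For unital $\cA$, let $\Mat_\cA(Q)$ be the following additive category. Its objects are the bounded maps $Y\to Q$, and its morphisms are the matrices supported on pairs $(y',y)$ that lie over pairs $(q',q)$ with $q\preceq q'$. Every object is a retract of a finite sum of copies of $Q$, so $K(\Mat_\cA(Q))=K(\cA[Q])$. With this description, $K(\cA[Q])$ is functorial in $\cA$ and in order-preserving inclusions, and it maps naturally to $K(\cA\#\Gamma)$.

For any system $\cI$, let $K\langle\cI\rangle$ and $K\langle\cI,Q\rangle$ be the homotopy fibers of the split surjections
\[
K(\cI^+\#\Gamma)\to K(\cP\#\Gamma)\quad\text{and}\quad K(\cI^+[Q])\to K(\cP[Q]).
\]
In degrees $n\le0$ their homotopy groups are $K_n(\cI\#\Gamma)$ and $K_n(\cI[Q])$.

\begin{lem}\label{lem:block}
Let $Q$ be a block order.
\begin{enumerate}
\item[i)] If every $\cI(Y)$ is radical, then so is $\cI[Q]$.
\item[ii)] If $K_n(\cI(Y))=0$ for all $Y$ and all $n\le0$, then $K\langle\cI,Q\rangle$ is $1$-connective.
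\end{enumerate}
\end{lem}
\begin{proof}
Strictly increasing chains in $Q$ have bounded length, so the matrices supported on strict inequalities form a nilpotent ideal of $\cI[Q]$. The quotient is the finite product $\prod_rM_r(\cI(Y_r))$, where $Y_r$ is the set of equivalence classes with $r$ elements. Both assertions follow.
\end{proof}

\section{Controlled complexes}\label{sec:mv}

In Sections \ref{sec:mv} and \ref{sec:paths}, $\cA$ is a fixed unital coefficient system.

Let $Q$ be a directed graph on a countable set, each of whose edges has length $0$ or $1$. Write $d(q,q')\le\infty$ for the least length of a directed path from $q$ to $q'$. We call $Q$ a \emph{control graph} if the relation $d(q,q')\le r$ is sparse for every $r$. A subset of $Q$ is regarded as a control graph by keeping the edges between its elements; note that distances may increase.

A \emph{height function} is a map $\phi:Q\to\R$ such that $\phi(q')\le\phi(q)+\ell$ for every edge $q\to q'$ of length $\ell$. Along a path of length $\le r$ from $q$ to $q'$ we then have
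\begin{equation}\label{along}
\phi(q')-r\le\phi\le\phi(q)+r.
\end{equation}

Let $Y$ and $Y'$ be sets with bounded maps to $Q$. A matrix from $Y$ to $Y'$ has \emph{length} $\le r$ if it is supported on pairs $(y',y)$ with $d(y,y')\le r$. A \emph{complex over $Q$} is a bounded complex in $\Mat_\cA$ whose terms are equipped with bounded maps to $Q$ and whose differential has length $0$.

A family $\bQ=(Q_i)_{i\in I}$ of control graphs determines a dg category $\cC(\bQ)$. An object is a family $M=(M_i)$, where $M_i$ is a complex over $Q_i$. A morphism of degree $p$ is a family of graded maps of degree $p$ whose lengths are bounded independently of $i$. No other uniformity in $i$ is required. There are restriction functors to subfamilies, and forgetful functors
\[
\ev_i:\cC(\bQ)\to\Ch^b(\Mat_\cA).
\]

Let $\Pi=\{0,+,-\}$, ordered by $0<+$ and $0<-$. Given a height function $\phi$ and $c\ge0$, put
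\[
Q^{-,c}=\{\phi\le c\},\qquad Q^{+,c}=\{\phi\ge-c\},\qquad Q^{0,c}=Q^{-,c}\cap Q^{+,c}.
\]
Given $m$ height functions and $\epsilon\in\Pi^m$, let $Q^{\epsilon,c}$ be the intersection of the corresponding $m$ sets.

\begin{prop}\label{prop:mv}
Suppose that each $Q_i$ is equipped with $m$ height functions. Then the following map is an equivalence:
\[
\colim_{c}\ \hocolim_{\epsilon\in\Pi^m}K(\cC(\bQ^{\epsilon,c}))\to K(\cC(\bQ)).
\]
\end{prop}
\begin{proof}
The case $m=1$, applied in turn to each height function, gives the general case. So let $m=1$, and put $\cC=\cC(\bQ)$. Let $\cC_\epsilon\subset\cC$ be the full subcategory of families that lie over $\bQ^{\epsilon,c}$ for some $c$. By \eqref{along}, a path of length $\le r$ between two points of $Q_i^{\epsilon,c}$ stays in $Q_i^{\epsilon,c+r}$, and a path of length $0$ stays in $Q_i^{\epsilon,c}$. Hence $\cC_\epsilon=\colim_c\cC(\bQ^{\epsilon,c})$. Write $\cD=\Perf\cC$ and $\cD_\epsilon=\Perf\cC_\epsilon$. It suffices to show that
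\begin{equation}\label{quot}
\cD_+/\cD_0\to\cD/\cD_-
\end{equation}
is fully faithful and that its image generates.

For $M\in\cC$, the basis elements with $\phi\le c$ span a subcomplex $M_{\le c}$, because the differential has length $0$. The triangle $M_{\le0}\to M\to M/M_{\le0}$ shows that $\cC_-$ and $\cC_+$ generate $\cD$.

Now let $M\in\cC_+$. Then $M_{\le c}\in\cC_0$, and by \eqref{along}
\[
\Hom(N,M)=\colim_c\Hom(N,M_{\le c})\qquad(N\in\cC_-).
\]
So, among dg $\cC$-modules, $\colim_cM_{\le c}$ is built from $\cC_0$, and the cone of its map to $M$ is right orthogonal to $\cC_-$. This cone is therefore the localization of $M$ both away from $\cC_0$ and away from $\cC_-$. It follows that \eqref{quot} is fully faithful.
\end{proof}

\section{The space of paths}\label{sec:paths}

Let $X$ be a connected graph of bounded degree with vertex set $\N$, and let $\rho$ be its path metric. Put
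\[
E_r=\{(x',x):\rho(x,x')\le r\},\qquad\Lambda_X=\bigcup_r\cA(E_r).
\]
The ring $\cA\#\Gamma$ is the filtering union of the subrings $\Lambda_X$.

\subsection{Paths and cells}
A \emph{path} is a right continuous function from an interval to $X$ with locally finitely many jumps. Its \emph{variation} on an open interval is the sum of the sizes of its jumps there. For an integer $b\ge1$, let $\Omega_b$ be the set of paths $\gamma:\R\to X$ whose variation is at most $b$ on every open interval of length $1$. For such a path,
\begin{equation}\label{speed}
\rho(\gamma(s),\gamma(t))\le b(\lfloor|s-t|\rfloor+1).
\end{equation}

Fix an integer $T\ge2$ and a number $\delta$ such that $1/\delta$ is a positive integer. Let $W=W_{b,T}$ be the set of restrictions to $(-T,0)$ of elements of $\Omega_b$, with the metric $\int\rho(\gamma(t),\gamma'(t))\,dt$. An element of $W$ has total variation at most $2bT$.

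Let $\cH$ be the group of increasing homeomorphisms of $\R$ that fix $0$ and commute with translation by $\delta$. It acts on $W$ by reparametrization, and \emph{its orbits are the open cells of a locally finite CW structure on $W$}. To see this, recall that the step functions $(-T,0)\to X$ are the points of the realization of the simplicial set $[q]\mapsto X^{q+1}$, with the jump times as coordinates. An $\cH$-orbit is determined by three data: the sequence of values, the intervals $[i\delta,(i+1)\delta)$ that contain the jump times, and the weak ordering of $0$ and the residues of these times modulo $\delta$. Thus the orbits are the open simplices of the $(T/\delta)$-fold edgewise subdivision \cite[\S1]{bhm}. The set $W$ is invariant, and it is closed because variation is lower semicontinuous. So it is a subcomplex.

The dimension of the cell through $\gamma$ is the number of distinct nonzero residues of its jump times. Each closed cell has diameter at most $2bT\delta$. The number of cells whose paths take a value in a ball of given radius is bounded independently of the center.

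For $\gamma\in W$ and $x\in X$, let $\gamma^x$ be the extension of $\gamma$ by the value $x$ on $[0,\infty)$. For integers $0\le w\le b$ and real $s\ge0$, put
\begin{gather*}
W(x,w)=\{\gamma\in W:\gamma^x\text{ has variation}\le w\text{ on }(-1,1)\},\\
(\Phi^x_s\gamma)(t)=\gamma^x(t+s)\qquad(-T<t<0).
\end{gather*}

\begin{lem}\label{lem:flow}
\leavevmode
\begin{enumerate}
\item[i)] $W(x,w)$ is a finite subcomplex, and $W(x,w)\subset W(x',w+r)$ if $\rho(x,x')\le r\le b-w$.
\item[ii)] $\Phi^x$ is a continuous semiflow on $W(x,w)$. The map $\Phi^x_1$ takes values in $W(x,0)$, and $\Phi^x_T$ is constant.
\item[iii)] The homotopy $(\Phi_s^x)_{0\le s\le1}$ is cellular. If $\sigma\subset W(x,b)$ is a closed cell, then its track $\Phi^x_{[0,1]}\sigma$ is a subcomplex.
\end{enumerate}
\end{lem}
\begin{proof}
The set $W(x,w)$ is closed and $\cH$-invariant, and its paths stay within distance $3bT$ of $x$. Replacing $x$ by $x'$ changes the jump at $0$ by at most $r$. This proves i).

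An open unit interval that contains $0$ lies in $(-1,1)$. So if $\gamma\in W(x,w)$, then $\gamma^x$ has variation at most $b$ on all open unit intervals. Its variation on $(s-1,s+1)$ is at most $w$ for $s\ge0$, and is zero for $s\ge1$. This gives ii).

The map $\Phi^x_s$ increases the number of distinct nonzero residues by at most one, and does not increase it if $s$ is an integer. Hence the homotopy is cellular. Given $h\in\cH$ and $s\in[0,1]$, put $s'=-h^{-1}(-s)$ and $h'(t)=h(t-s')+s$. Then $s'\in[0,1]$, $h'\in\cH$ and
\[
(\Phi^x_s\gamma)\circ h=\Phi^x_{s'}(\gamma\circ h').
\]
So the track of $\sigma$ is compact and $\cH$-invariant, and is therefore a subcomplex.
\end{proof}

Let $Q(b,T,\delta)$ be the graph whose vertices are the closed cells of $W$, with an edge $\sigma\to\sigma'$
\begin{itemize}
\item of length $0$ if $\sigma'\subset\sigma$;
\item of length $1$ if $\sigma'\subset\Phi^x_{[0,1]}\sigma$ for some $x$ with $\sigma\subset W(x,b)$.
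\end{itemize}
An edge moves the values of paths by a bounded distance, and consecutive edges of length $0$ compose to a single edge. Hence this is a control graph.

\subsection{The transfer}
Consider any family $\bQ=(Q(b_i,T_i,\delta_i))_{i\in I}$, and write $\bQ_{\ge b}$ for the subfamily on which $b_i\ge b$.

\begin{prop}\label{prop:transfer}
Let $u\in K_*(\Lambda_X)$. There are $b_0$ and $v\in K_*(\cC(\bQ_{\ge b_0}))$ such that, for every $i$ with $b_i\ge b_0$, the element $\ev_i(v)$ is the image of $u$ in $K_*(\cA\#\Gamma)$.
\end{prop}
\begin{proof}
Put $\cC^\infty=\colim_b\cC(\bQ_{\ge b})$. For $w\le b_i$, let $C_i^w$ be the cellular chain complex of the disjoint union of the spaces $W(x,w)$, $x\in X$. Its basis consists of pairs $(x,\sigma)$, and it maps to $Q(b_i,T_i,\delta_i)$ by $(x,\sigma)\mapsto\sigma$.

For fixed $i$, the complex $W(x,w)$ and its flow depend only on the isometry type of the pointed ball of radius $3b_iT_i$ about $x$. There are finitely many such types. Hence the differential, and the chain maps and homotopies induced by the flow, are sparse matrices of bounded integers. In particular $C^w=(C_i^w)$ is an object of $\cC^\infty$. By Lemma \ref{lem:flow}, the inclusion $C^0\to C^w$ has a homotopy inverse, and both this inverse and the two homotopies have length at most $1$. So the inclusion is a homotopy equivalence in $\cC^\infty$.

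For $a\in\cA(E_r)$, define $a_*:C^w\to C^{w+r}$ by pulling $a$ back along
\[
\{((x',\sigma),(x,\sigma)):\rho(x,x')\le r,\ \sigma\subset W(x,w)\}\to E_r.
\]
This makes sense by Lemma \ref{lem:flow} i). It is a chain map of length $0$, because $\cP$ acts centrally. The assignment $a\mapsto a_*$ is additive and multiplicative, and it is compatible with the inclusions that increase $w$ and $r$. Therefore $\Lambda_X$ acts on the dg $\cC^\infty$-module
\[
\mathcal M=\colim_w\Hom(-,C^w).
\]
This module is quasi-isomorphic to $\Hom(-,C^0)$, so it is perfect. Thus it defines an exact functor $\Perf\Lambda_X\to\Perf\cC^\infty$.

Compose this functor with the forgetful functor from $\cC^\infty$ to
\[
\colim_b\prod_{b_i\ge b}\Ch^b(\Mat_\cA).
\]
By Lemma \ref{lem:flow} ii), each augmentation $C_i^w\to X$ is a homotopy equivalence in $\Ch^b(\Mat_\cA)$, and it intertwines $a_*$ with $a$. Hence the composite is isomorphic to the diagonal functor. Since $K$ commutes with filtering colimits, the image of $u$ in $K_*(\cC^\infty)$ is represented by some $v\in K_*(\cC(\bQ_{\ge b_0}))$. After enlarging $b_0$, the image of $v$ in the $K$-theory of the product is the diagonal image of $u$. Now project to the factor $i$.
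\end{proof}

\section{Slow functions on paths}\label{sec:slow}

We keep the graph $X$, and choose $V\ge2$ such that every ball of radius $r$ has at most $V^r$ points. Fix integers $b,L\ge1$. Let $n$ be an integer that is large in terms of $V$, $b$ and $L$, and put
\[
k=\lfloor n/(20L)\rfloor,\qquad\eta=n^{-1/3},\qquad H=20bn,\qquad R=80bn.
\]

\subsection{A random choice}
Given numbers $\theta_{j,z}\in[0,H]$ for $1\le j\le k$ and $z\in X$, and a path $\gamma$, put
\begin{gather*}
\beta(z,t)=\frac1n\int_{t-n}^t\rho(z,\gamma(s))\,ds,\qquad
\xi_j(t)=\max_{z\in X}\,(\theta_{j,z}-\beta(z,t)),\\
\Xi_j(\gamma)=\max_{-2n\le t\le0}\xi_j(t).
\end{gather*}
Only finitely many $z$ matter in the first maximum, locally uniformly in $t$. So $\xi_j$ is continuous. If $\gamma\in\Omega_b$, then $\xi_j$ takes values in $[-2bn,H]$.

\begin{lem}\label{lem:sep}
For large $n$, the $\theta_{j,z}$ can be chosen with the following property. If $\gamma,\gamma'\in\Omega_b$ and $R\le\rho(\gamma(0),\gamma'(0))\le R+b$, then $|\Xi_j(\gamma)-\Xi_j(\gamma')|>\eta$ for some $j$.
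\end{lem}
\begin{proof}
Put $g_\gamma(z)=\min_{-2n\le t\le0}\beta(z,t)$. This depends only on the restriction of $\gamma$ to $[-3n,0)$, and $\Xi_j(\gamma)=\max_z(\theta_{j,z}-g_\gamma(z))$.

A \emph{lattice path} is a function $y:[-3n,0)\to X$ which is constant on each interval $[i,i+1)$, $i\in\Z$, and whose consecutive values are at distance at most $2b$. Its \emph{base point} is its last value. There are at most $V^{6bn}$ lattice paths with a given base point.

\smallskip
\emph{Step 1: sampling.} Let $\gamma\in\Omega_b$ and $z_1,\dots,z_k\in X$. We claim that there is a lattice path $y$, with base point within $2b$ of $\gamma(0)$, such that
\begin{equation}\label{sample}
|g_y-g_\gamma|\le b\ \text{ on }X,\qquad|g_y(z_j)-g_\gamma(z_j)|\le\eta\ \text{ for all }j.
\end{equation}
Choose $s_i\in[i,i+1)$ uniformly and independently, and let $y=\gamma(s_i)$ on $[i,i+1)$. By \eqref{speed} this is a lattice path with base point within $2b$ of $\gamma(0)$, and $\rho(y(s),\gamma(s))\le b$ for all $s$. This gives the first inequality. For fixed $z$, the variables
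\[
\int_i^{i+1}\bigl(\rho(z,y(s))-\rho(z,\gamma(s))\bigr)\,ds\qquad(-3n\le i<0)
\]
are independent, have mean zero and are bounded by $b$. By Hoeffding's inequality, the probability that one of their partial sums exceeds $bn^{3/5}$ in absolute value, for one of $z_1,\dots,z_k$, is at most $6nk\exp(-n^{1/5}/6)$. This is less than $1$. If it does not happen, then replacing $\gamma$ by $y$ changes each $\beta(z_j,t)$ by at most $(2bn^{3/5}+2b)/n\le\eta$. This proves the claim.

\smallskip
\emph{Step 2: bad events.} For a lattice path $y$, call $z$ \emph{$j$-high} if
\[
u_{j,y}(z):=\theta_{j,z}-g_y(z)>\Xi_j(y)-3b.
\]
Let $y,y'$ be lattice paths whose base points $x,x'$ satisfy
\[
R-4b\le\rho(x,x')\le R+5b.
\]
Let $B_j(y,y')$ be the condition that there are a $j$-high point $z$ for $y$ and a $j$-high point $z'$ for $y'$ with $|u_{j,y}(z)-u_{j,y'}(z')|<4\eta$. Let $B(y,y')$ be the condition that $B_j(y,y')$ holds for all $j$.

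Suppose that $\gamma,\gamma'$ violate the conclusion of the lemma. Let $z_j$ and $z'_j$ realize the maxima $\Xi_j(\gamma)$ and $\Xi_j(\gamma')$, and apply Step 1 to both paths. By \eqref{sample}, $u_{j,y}(z_j)\ge\Xi_j(\gamma)-b\ge\Xi_j(y)-2b$, and likewise for $y'$. Also $|u_{j,y}(z_j)-u_{j,y'}(z_j')|\le3\eta$. So $B(y,y')$ holds. It therefore suffices to find $\theta$ for which no $B(y,y')$ holds.

We have $|g_y(z)-\rho(z,x)|\le6bn$ and $\Xi_j(y)\ge-6bn$. Hence, whatever $\theta$ is, every $j$-high point for $y$ lies in the ball $U$ of radius $35bn$ about $x$. The corresponding ball $U'$ about $x'$ is disjoint from $U$. Thus $B_j(y,y')$ is an open condition on the variables $\theta_{j,z}$ with $z\in U\cup U'$.

\smallskip
\emph{Step 3: their probability.} Let $\theta_{j,z}=\min(\zeta_{j,z},H)$, where the $\zeta_{j,z}$ are independent exponential variables of rate $\kappa=2\log V$. Fix $j$, $y$ and $y'$. Outside an event of probability at most $2V^{35bn}e^{-\kappa H}=2V^{-5bn}$, we have $\theta_{j,z}=\zeta_{j,z}$ on $U\cup U'$. So we may estimate with $\zeta$ in place of $\theta$, taking maxima over $U$ and over $U'$.

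We use two properties of an exponential variable $\zeta$, valid for every real $a$:
\begin{itemize}
\item $\Pr(\zeta>a-3b)\le e^{3b\kappa}\Pr(\zeta>a)$;
\item the density of $\zeta$ on $(a,\infty)$ is at most $\kappa\Pr(\zeta>a)$.
\end{itemize}
Fix $z\in U$ and condition on the other variables. The first property shows that the probability that $z$ is $j$-high is at most $e^{3b\kappa}$ times the probability that $z$ is the unique maximizer. Summing over $z$, the expected number of $j$-high points in $U$ is at most $e^{3b\kappa}$. The same holds in $U'$. The second property shows that, for every real $c$,
\[
\Pr\bigl(z\text{ is $j$-high and }|u_{j,y}(z)-c|<4\eta\bigr)\le8\eta\kappa\Pr(z\text{ is $j$-high}).
\]
The variables on $U$ are independent of those on $U'$. Conditioning on the latter and summing over $z$ and $z'$, we get
\[
\Pr(B_j(y,y'))\le8\kappa e^{6b\kappa}\eta+2V^{-5bn}\le n^{-1/4}.
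\]
Different $j$ involve independent variables, so $\Pr(B(y,y'))\le n^{-k/4}$.

\smallskip
\emph{Step 4: the local lemma.} If two of the events $B$ share a variable, then a base point of one is within $70bn$ of a base point of the other. The two base points of an event are within $85bn$ of each other. So each event shares variables with at most
\[
4V^{70bn}\cdot V^{85bn}\cdot V^{12bn}\le V^{170bn}
\]
events, itself included. Since $k\log n/n\to\infty$, we have $e\,n^{-k/4}V^{170bn}\le1$ for large $n$. By the Lov\'asz local lemma \cite[Chapter 5]{as}, any finite number of the events can be avoided. They are open subsets of a product of compact intervals, so all of them can be avoided at once.
\end{proof}

\subsection{The cutting functions}
For $\gamma\in\Omega_b$ write $\gamma_t=\gamma(\cdot+t)$. The essential point of the next proposition is that $m$ does not depend on $\tau$.

\begin{prop}\label{prop:slow}
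For all integers $b,L\ge1$ there are $m$ and $D$ with the following property. For every integer $\tau\ge1$ there are an integer $T\ge2$ and functions $\varphi_0,\dots,\varphi_m:\Omega_b\to\R$ such that:
\begin{enumerate}
\item[i)] each $\varphi_l$ factors through a Lipschitz function on $W_{b,T}$;
\item[ii)] $\varphi_l(\gamma_{t+s})\le\varphi_l(\gamma_t)+s$ for all $s\ge0$;
\item[iii)] put $c_0=L$ and $c_l=\tau$ for $l\ge1$. Let $J$ be a compact interval, and suppose that for each $l$ one of the two inequalities $\varphi_l(\gamma_t)\le c_l$, $\varphi_l(\gamma_t)\ge-c_l$ holds for all $t\in J$. Then $\gamma(J)$ has diameter at most $D$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $n$ and $\theta$ as in Lemma \ref{lem:sep}. Put $\alpha=\eta/4$ and $\lambda=\alpha/\tau$. For $\gamma\in\Omega_b$ define
\begin{align*}
Z_j(t)&=\max_{s\le t}\,\bigl(\xi_j(s)-\lambda(t-s)\bigr),\\
e_j(t)&=\min_{t-n\le s\le t}\bigl(Z_j(s)-\xi_j(s)\bigr),\\
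G_j(t)&=\min\{1,e_j(t)/\alpha\}-\dist(Z_j(t)/\lambda,\,n\Z),\\
F(t)&=\max\Bigl\{0,\ \max_j\max_{s\le t}\Bigl(G_j(s)-\frac{t-s}{4L}\Bigr)\Bigr\}.
\end{align*}
In the definition of $Z_j$ only $s\ge t-22bn/\lambda$ matters, and in that of $F$ only $s\ge t-4L$. The function $Z_j$ is continuous, takes values in $[-2bn,H]$, and satisfies $Z_j\ge\xi_j$.

The maximum defining $Z_j(t)$ is attained at a point $s$ where $Z_j(s)=\xi_j(s)$. It follows that
\begin{equation}\label{clock}
e_j(t)>0\ \Longrightarrow\ Z_j/\lambda\text{ is affine of slope $-1$ on }[t-n,t].
\end{equation}

Put $\varphi_0(\gamma)=4L(\frac12-F(0))$. Let $\varphi_1,\dots,\varphi_m$ be the functions
\[
\gamma\mapsto\tau\bigl(p-Z_j(0)/\alpha\bigr)\qquad(1\le j\le k,\ \ p\in\Z,\ \ p\alpha\in[-2bn,H]).
\]
Their number does not depend on $\tau$. All these functions are obtained from the averages $\beta(z,t)$, with $t\le0$ in a bounded range, by maxima, minima and Lipschitz operations. This gives i) for large $T$. Part ii) follows from the inequalities $Z_j(t+s)\ge Z_j(t)-\lambda s$ and $F(t+s)\ge F(t)-s/4L$. For iii) there are two cases.

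\smallskip
\emph{Case 1: $\varphi_0\le L$ on $J$, that is, $F\ge1/4$ on $J$.} Suppose that $G_j(s)$ and $G_j(s')$ are positive and that $0\le s'-s\le n-2$. By \eqref{clock}, $s'-s=(Z_j(s)-Z_j(s'))/\lambda$, and this number is at distance less than $2$ from $n\Z$. Hence $s'-s<2$.

Now $F(t)>0$ implies that $G_j(s)>0$ for some $j$ and some $s\in[t-4L,t]$. So within any interval of length $n/2$, the set where $F>0$ is covered by $k$ intervals of length $4L+2$. Their total length is at most $6Lk<n/2$. Therefore $J$ has length less than $n/2$, and $\gamma(J)$ has diameter at most $b(n+1)$.

\smallskip
\emph{Case 2: $\varphi_0\ge-L$ on $J$, that is, $F\le3/4$ on $J$.} By hypothesis, for each $j$ and each $p$ as above, either $Z_j/\alpha\ge p-1$ on all of $J$ or $Z_j/\alpha\le p+1$ on all of $J$. Hence $Z_j$ varies by at most $3\alpha$ on $J$.

Let $J'=\{t:[t-2n,t]\subset J\}$ and let $t\in J'$. We claim that, for each $j$, we have $Z_j-\xi_j<\alpha$ somewhere on $[t-2n,t]$. Otherwise $e_j\ge\alpha$ on $[t-n,t]$. By \eqref{clock}, $Z_j/\lambda$ would then take a value in $n\Z$ at some $s\in[t-n,t]$. This would give $F(s)\ge G_j(s)=1$, a contradiction. The claim shows that
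\[
\min_JZ_j-\alpha\le\Xi_j(\gamma_t)\le\max_JZ_j\qquad(t\in J').
\]
So $|\Xi_j(\gamma_t)-\Xi_j(\gamma_{t'})|\le4\alpha=\eta$ for all $j$ and all $t,t'\in J'$. By Lemma \ref{lem:sep}, $\rho(\gamma(t),\gamma(t'))$ never lies in $[R,R+b]$ for $t,t'\in J'$. The jumps of $\gamma$ have size at most $b$, so this distance is always less than $R$. Thus $D=R+b(2n+1)$ works in both cases.
\end{proof}

\section{Reduction to block orders}\label{sec:red}

\begin{thm}\label{thm:red}
Let $\cA$ be a unital coefficient system and let $u\in K_*(\cA\#\Gamma)$. There is a diagram $(Q_\epsilon)$ of block orders and order-preserving inclusions, indexed by a finite poset, such that $u$ lies in the image of
\[
\pi_*\hocolim_\epsilon K(\cA[Q_\epsilon])\to K_*(\cA\#\Gamma).
\]
The same holds with $K\langle\cI\rangle$ and $K\langle\cI,Q_\epsilon\rangle$ in place of $K(\cA\#\Gamma)$ and $K(\cA[Q_\epsilon])$, for any coefficient system $\cI$.
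\end{thm}
\begin{proof}
The second assertion follows from the first for $\cA=\cI^+$, since $\cI^+\to\cP$ is split. To prove the first, choose $X$ such that $u$ comes from $\Lambda_X$.

For each pair $(b,\tau)$ of positive integers, apply Proposition \ref{prop:slow} with $L=b$. This gives $m=m(b)$, a number $T$, and functions $\varphi_0,\dots,\varphi_m$. Choose $\delta$ so small that each $\varphi_l$ varies by at most $1$ on each closed cell, and put
\[
Q_{b,\tau}=Q(b,T,\delta),\qquad\phi_l(\sigma)=\max_\sigma\varphi_l.
\]
If $\gamma\in W(x,b)$, then $\gamma^x$ extends to an element of $\Omega_b$, so $\varphi_l(\Phi_s^x\gamma)\le\varphi_l(\gamma)+s$. Hence the $\phi_l$ are height functions.

Let $\bQ=(Q_{b,\tau})$, and let $b_0$ and $v$ be given by Proposition \ref{prop:transfer}. We cut twice.

First apply Proposition \ref{prop:mv} to $\bQ_{\ge b_0}$ and the single height function $\phi_0$. For some $c$, the class $v$ lifts to the homotopy pushout of the $K$-theories of the three pieces. Fix $b\ge\max\{b_0,c+2\}$ and restrict to the subfamily $(Q_{b,\tau})_\tau$.

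On this subfamily $m$ is constant. So we can apply Proposition \ref{prop:mv} to each of the three pieces and the functions $\phi_1,\dots,\phi_m$. For some $c'$ this lifts our class to a homotopy colimit over $\Pi^{m+1}$. Fix $\tau\ge c'+2$ and restrict to the single index $(b,\tau)$.

We conclude that $u=\ev_{(b,\tau)}(v)$ comes from
\[
\hocolim_{\epsilon\in\Pi^{m+1}}K(\cC(Q_\epsilon)).
\]
Here $Q_\epsilon\subset Q_{b,\tau}$ is defined by the conditions prescribed by $\epsilon$, with constant $c$ for $\phi_0$ and $c'$ for the other $\phi_l$. Write $\sigma\preceq\sigma'$ if there is a directed path from $\sigma$ to $\sigma'$ inside $Q_\epsilon$. If this preorder is sparse, then the forgetful functor from $\cC(Q_\epsilon)$ factors through $\Ch^b(\Mat_\cA(Q_\epsilon))$, naturally in $\epsilon$, and the theorem follows.

So let $\sigma_0\to\dots\to\sigma_r$ be a directed path in $Q_\epsilon$, and pick $\gamma^{(r)}\in\sigma_r$. By the definition of the edges, we can choose $\gamma^{(i)}\in\sigma_i$, by descending induction on $i$, such that
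\[
\gamma^{(i+1)}=\Phi^{x_i}_{s_i}\gamma^{(i)},\qquad 0\le s_i\le1.
\]
For an edge of length $0$ we take $s_i=0$. Put $t_i=s_0+\dots+s_{i-1}$. The translates of the $\gamma^{(i)}$ to the intervals $(t_i-T,t_i)$ agree on overlaps. They define one path $\gamma$ on $(-T,t_r)$, which we extend to $\R$ without adding jumps. Since $T\ge2$, every open unit interval in $(-T,t_r)$ lies in one of the intervals $(t_i-T,t_i)$. Hence $\gamma\in\Omega_b$.

For $t_i\le t\le t_{i+1}$, parts i) and ii) of Proposition \ref{prop:slow} give
\[
\phi_l(\sigma_{i+1})-2\le\varphi_l(\gamma_t)\le\phi_l(\sigma_i)+1.
\]
By our choice of $b$ and $\tau$, the hypothesis of part iii) holds on $J=[0,t_r]$. So $\rho(\gamma(0),\gamma(t_r))\le D$. It follows that the values of the paths in $\sigma_r$ are at bounded distance from those in $\sigma_0$, with a bound that does not depend on the directed path. Therefore $\preceq$ is sparse.
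\end{proof}

\section{$K$-theory}\label{sec:K}

\subsection{Negative degrees}
Let $S$ be a symmetric ideal with $0\ne S\ne\elli$, so that $c_f\subset S\subset c_0$. For a bornological algebra $\fA$, consider the coefficient systems
\[
\cS_\fA(Y)=S(Y,\fA),\qquad\bar\cS_\fA(Y)=S(Y,\fA)/c_f(Y,\fA).
\]
We have $\bar\cS_\fA\#\Gamma=I_{S(\fA)}/M_\infty\fA$.

If $\fA$ is a Banach algebra, every $\bar\cS_\fA(Y)$ is radical. Indeed, after changing finitely many terms, a sequence $a\in S(Y,\fA)$ has all its terms of norm at most $1/2$, and then $(1+a)^{-1}a\in S(Y,\fA)$. The maps in \eqref{N} are injective, as one sees by projecting to the coordinates. So, by excision, \eqref{N} is equivalent to
\begin{equation}\label{N2}
K_n(\bar\cS_\fA(Y))=0\qquad\text{for all $Y$ and all }n\le0.
\end{equation}

\begin{prop}\label{prop:neg}
Let $\fA$ be a Banach algebra satisfying \eqref{N}. Then the corner embedding induces a map $K_n(\fA)\to K_n(I_{S(\fA)})$ which is bijective for $n<0$ and surjective for $n=0$.
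\end{prop}
\begin{proof}
By \eqref{N2} and Lemma \ref{lem:block}, every $K\langle\bar\cS_\fA,Q\rangle$ is $1$-connective, and hence so is any homotopy colimit of such spectra. By Theorem \ref{thm:red}, $K_n(I_{S(\fA)}/M_\infty\fA)=0$ for $n\le0$. Now use the excision sequence of the ideal $M_\infty\fA$.
\end{proof}

\begin{prop}\label{prop:C}
The algebra $\C$ satisfies \eqref{N} for every $S$ with $0\ne S\ne\elli$.
\end{prop}
\begin{proof}
Write $\bar\cS=\bar\cS_\C$ and let $n<0$. For an ultrafilter $\omega$ on $\N$, put $J_\omega=\colim_{U\in\omega}\bar\cS(U)$. Suppose that an element of $K_n(\bar\cS(\N))$ vanishes in every $K_n(J_\omega)$. By compactness of $\beta\N$, it vanishes on the members of a finite partition of $\N$, and so it is zero. Hence it suffices to show that $K_n(J_\omega)=0$.

If $\omega$ is principal, then $J_\omega=0$. Otherwise $J_\omega$ is a proper ideal of $\mathcal O=\colim_{U\in\omega}\elli(U)$. This is a valuation ring, because the absolute values of two sequences are comparable on some member of $\omega$. The quotient of $\mathcal O/J_\omega$ by its nilradical is again a valuation ring. Valuation rings have no negative $K$-theory \cite[Theorem 1.3]{km}, so neither do $\mathcal O$ and $\mathcal O/J_\omega$. Both rings are local, so they have the same $K_0$. By excision, $K_n(J_\omega)=0$.
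\end{proof}

\begin{exas}\label{exas:N}
Condition \eqref{N} passes to matrix algebras. By \eqref{N2} and excision, if two terms of an extension of Banach algebras satisfy \eqref{N}, then so does the third. In particular it passes to unitalizations, and it holds for finite dimensional algebras.

For $S=c_0$, it also holds for the following $C^*$-algebras.
\begin{enumerate}
\item[i)] \emph{Commutative algebras.} For compact Hausdorff $X$ and $n\le0$ there is a natural isomorphism $K_n(C(X))=ku^{-n}(X)$; see \cite[Corollary 6.9]{ct2} and \cite[Theorem A]{ao1}. The right hand side is sheaf cohomology, and it takes cofiltering limits of compact spaces to colimits. Apply this to the one-point compactification of $\N\times X$.
\item[ii)] \emph{Algebras $\fB\sotimes\fA$, where $\fB$ is arbitrary and $\fA$ is either $\cK$ or unital and properly infinite.} Algebraic and topological $K$-theory agree on such algebras, by \cite[Theorem 10.9]{sw} and \cite[Theorem 3.2]{cp}. This class is closed under $c_0(-)$, and $K^{\tp}$ commutes with $c_0$-direct sums.
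\end{enumerate}
\end{exas}

\subsection{The comparison theorem}
Let $S$ and $\fA$ be as in \eqref{cases}. We need the following results.
\begin{enumerate}
\item[(A)] \cite[\S8.1]{ac} On bornological algebras, the functor $KH_*(I_{S(-)})$ is invariant under smooth homotopies, and it agrees with $K_*(I_{S(-)})$ in degrees $\le0$. It is the same functor for all the ideals $S$ of case (b).
\item[(B)] \cite[\S\S5 and 7]{cor} Suppose that we are in case (a), or that $S=\ell^{\infty-}$ and $\fA$ is unital. Then $I_{S(\fA)}$ satisfies excision in $K$-theory, and $K(I_{S(\fA)})\to KH(I_{S(\fA)})$ is an equivalence.
\end{enumerate}

For unital $\fA$, put $\fA_q=C^\infty(\Delta^q,\fA)$. A subset of $\fA_q$ is bounded if each derivative is uniformly bounded on it. The realization $|K^{\cn}(\fA_\bullet)|$ is the connective topological $K$-theory spectrum of $\fA$. The split monomorphism \eqref{sigma} of \cite[\S8.1]{ac} is induced by
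\[
\sigma:|K^{\cn}(\fA_\bullet)|\to|KH(I_{S(\fA_\bullet)})|\simeq KH(I_{S(\fA)}),
\]
where the equivalence comes from (A). (In case (a), \cite{ac} uses continuous functions on $\Delta^q$, which gives the same map. In that case a left inverse is induced by the inclusion $I_{c_0(\fA)}\subset\fA\sotimes\cK$.)

\begin{lem}\label{lem:contr}
If $\fA$ is a unital Banach algebra and $Q$ is a block order, then
\[
|\tau_{\ge1}K\langle\bar\cS_{\fA_\bullet},Q\rangle|\simeq0.
\]
\end{lem}
\begin{proof}
Every $\bar\cS_{\fA_q}(Y)$ is radical, by the same argument as for Banach algebras. The point is that if $a$ ranges over a bounded subset of $\fA_q$ on which the supremum norm is at most $1/2$, then so does $(1+a)^{-1}$ range over a bounded subset. By Lemma \ref{lem:block}, $J_q=\bar\cS_{\fA_q}[Q]$ is radical.

Put $R_q=\bar\cS_{\fA_q}^+[Q]$ and $R'=\cP[Q]$. The map $GL_r(R_\bullet)\to GL_r(R')$ is onto, with kernel $1+M_r(J_\bullet)$. This kernel is contractible, because $J_\bullet$ is a module over the simplicial ring $C^\infty(\Delta^\bullet)$, in which $0$ and $1$ are joined by a $1$-simplex. So $|BGL(R_\bullet)|\to BGL(R')$ is a weak equivalence. Hence $|BGL(R_\bullet)^+|\to BGL(R')^+$ is a homology equivalence of connected infinite loop spaces, and thus a weak equivalence. Finally, $\tau_{\ge1}K(R_q)$ is naturally the sum of $\tau_{\ge1}K(R')$ and $\tau_{\ge1}K\langle\bar\cS_{\fA_q},Q\rangle$.
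\end{proof}

\begin{thm}\label{thm:main}
Let $S$ and $\fA$ be as in \eqref{cases}, and assume \eqref{N}. Then
\begin{enumerate}
\item[i)] $\sigma:K_n^{\tp}(\fA)\to KH_n(I_{S(\fA)})$ is an isomorphism for $n\ge0$;
\item[ii)] $K_n(\fA)\to KH_n(I_{S(\fA)})$ is an isomorphism for $n\le0$.
\end{enumerate}
In case (a), $KH$ may be replaced by $K$.
\end{thm}
\begin{proof}
The last assertion follows from (B). Part ii) follows from Proposition \ref{prop:neg} and (A) if $n<0$, and from part i) if $n=0$. For part i), we only have to show that $\sigma$ is onto.

Both sides are split exact, and \eqref{N} passes to unitalizations. So we may assume that $\fA$ is unital. In case (b) we may also assume that $S=\ell^{\infty-}$. Indeed, the target does not depend on $S$, by (A). Nor does \eqref{N}, since $\ell^q(\fA)/\ell^p(\fA)$ is nilpotent for $p<q<\infty$ and $K$-theory commutes with filtering colimits.

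Write $\cS_q=\cS_{\fA_q}$ and $\bar\cS_q=\bar\cS_{\fA_q}$. The ideal $M_\infty\fA_q$ has local units, so it satisfies excision \cite{sw}. We obtain fibration sequences, natural in $q$,
\[
K(\fA_q)\to K\langle\cS_q\rangle\to K\langle\bar\cS_q\rangle.
\]
By excision for $KH$ there are natural maps $K\langle\cS_q\rangle\to KH(I_{S(\fA_q)})$. By (B), this map is an equivalence for $q=0$.

Let $n\ge0$ and $u\in KH_n(I_{S(\fA)})=\pi_nK\langle\cS_0\rangle$. Apply Theorem \ref{thm:red} to the image $\bar u$ of $u$ in $\pi_nK\langle\bar\cS_0\rangle$. For the resulting diagram $(Q_\epsilon)$, put
\[
T_q=\hocolim_\epsilon\tau_{\ge1}K\langle\bar\cS_q,Q_\epsilon\rangle,
\]
and let $F_q$ be the homotopy pullback of $K\langle\cS_q\rangle\to K\langle\bar\cS_q\rangle\leftarrow T_q$. By \eqref{N2} and Lemma \ref{lem:block}, the truncations $\tau_{\ge1}$ have no effect when $q=0$. Hence $\bar u$ lifts to $\pi_nT_0$, and so $u$ lifts to $\pi_nF_0$.

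The homotopy fiber of $F_q\to T_q$ is $K(\fA_q)$, and $T_q$ is $1$-connective. Therefore
\[
K^{\cn}(\fA_q)\to\tau_{\ge0}F_q\to T_q
\]
is also a fibration sequence. By Lemma \ref{lem:contr}, $|T_\bullet|\simeq0$. So the first map in
\[
|K^{\cn}(\fA_\bullet)|\to|\tau_{\ge0}F_\bullet|\to|KH(I_{S(\fA_\bullet)})|\simeq KH(I_{S(\fA)})
\]
is an equivalence. The composite is $\sigma$. The class $u$ is in the image of the second map, because it comes from $\pi_n\tau_{\ge0}F_0$. Hence $u$ is in the image of $\sigma$.
\end{proof}

\begin{rem}\label{rem:ros}
Suppose that a $C^*$-algebra $\fA$ and $C([0,1],\fA)$ both satisfy \eqref{N} for $S=c_0$. Since $KH_*(I_{c_0(-)})$ is invariant under continuous homotopies \cite[\S8.1]{ac}, part ii) of the theorem gives $K_n(\fA)=K_n(C([0,1],\fA))$ for all $n\le0$. This is the homotopy invariance conjectured by Rosenberg; see \cite{ao2}. So \eqref{N} is a substantial condition, and part ii) for all $C^*$-algebras would imply that conjecture. We do not know whether part i) holds without \eqref{N}.
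\end{rem}

\subsection{The ideals of $\Gami$}

\begin{coro}\label{coro:scalar}
The assertions of Theorem \ref{intro:scalar} hold. Moreover, the map
\[
K_n(\Gami/I_{c_0})\to K_n(\cB/\cK)
\]
is an isomorphism for $n\ge0$, and its source is zero for $n\le0$.
\end{coro}
\begin{proof}
Part i) of Theorem \ref{intro:scalar} follows from Proposition \ref{prop:C}, Theorem \ref{thm:main} and (B), since $K_n(\C)=0$ for $n<0$. Part ii) follows from Propositions \ref{prop:C} and \ref{prop:neg}; the surjection $\Z\to K_0(I_S)$ is injective because its composite with the map to $K_0(\cK)$ is. For the last assertion, note that $\Gami$ and $\cB$ have trivial $K$-theory \cite[\S5]{ac}, and that $I_{c_0}$ and $\cK$ satisfy excision. So the map in question identifies with $K_{n-1}(I_{c_0})\to K_{n-1}(\cK)$.
\end{proof}

\begin{coro}\label{coro:seq}
Let $S$ be any of the ideals in \eqref{cases}. For each $n\ge1$ there is an exact sequence
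\begin{multline*}
0\to HC_{2n-1}(\Gami:I_S)\to K_{2n}(\Gami:I_S)\to\Z\\
\to HC_{2n-2}(\Gami:I_S)\to K_{2n-1}(\Gami:I_S)\to0.
\end{multline*}
\end{coro}
\begin{proof}
By \cite[\S8.2]{ac} there is a long exact sequence
\[
KH_{m+1}(I_S)\to HC_{m-1}(\Gami:I_S)\to K_m(\Gami:I_S)\to KH_m(I_S).
\]
Substitute the values of $KH_*(I_S)$ given by Theorem \ref{intro:scalar}.
\end{proof}

\end{document}
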